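\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\swapnumbers
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem*{Cont*}{Contents}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\unit}{\mathbf 1}
\newcommand{\KK}{\mathsf{KK}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Der}{\mathsf D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
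\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Kb}{\overline K}
\newcommand{\Rep}{\mathrm R}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Loc}{Loc}

\begin{document}

\title{A Greenlees--May splitting principle for Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouc, Dell'Ambrogio and Martos found an algebraic model for the rational Kasparov category of $G$-cell algebras when $G$ is finite. We construct one for proper cell algebras over every Lie group. Skew group rings are replaced by algebras of Demazure operators, twisted by a cohomology class of degree three which vanishes for compact and for discrete groups, but not in general. We also obtain a universal coefficient spectral sequence for every compact Lie group, with only the number of components inverted, and a Chern character for the left-hand side of the Baum--Connes assembly map, for every Lie group and all coefficients.
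\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

Throughout, $G$ is a Lie group with at most countably many components, and $\Gamma=\pi_0G$. Compact Lie groups and countable discrete groups are the two basic cases.

For finite $G$, Bouc, Dell'Ambrogio and Martos \cite{BDM24} carried the rational splitting of Greenlees and May \cite[App.\,A]{GM95} over to Kasparov theory. They proved that equivariant K-theory, followed by Brauer quotients, is a tensor equivalence
\begin{equation}\label{eq:BDM}
\Cell(G)_\Q\simeq\prod_{\Cl(C),\ C\le G\text{ cyclic}}\Q(\zeta_{|C|})\rtimes W_G(C)\text{-}\mathsf{Mod}^{\Z/2}_{\aleph_1}
\end{equation}
from rational $G$-cell algebras to countable $\Z/2$-graded modules. This computes the rational Kasparov groups and classifies the objects.

For infinite groups, parts of such a picture are known. Rosenberg and Schochet \cite{RS86} have a universal coefficient spectral sequence for compact connected groups with torsion-free fundamental group; see also \cite{MN07,MNN17}. There are equivariant Chern characters for discrete groups \cite{BC88,Lu02}, for totally disconnected groups \cite{Vo09} and for compact abelian Lie groups \cite{BBM85}. For general compact Lie groups, those of \cite{BG94,FHT08} describe the K-theory of spaces after enlarging or completing the representation ring. Recent refinements of \eqref{eq:BDM} concern finite groups \cite{MNa24,BD26}.

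We extend \eqref{eq:BDM} to all Lie groups. Let $\Cell(G)\subseteq\KK^G$ be the localizing subcategory generated by the algebras $C_0(G/H)$ with $H$ compact. For compact $G$ this is the equivariant bootstrap class, so it contains every action on a separable type~I algebra (Remark~\ref{Rem:bootstrap}).

\begin{center}$***$\end{center}

Let $k\subseteq\Q$ be a subring in which the order of every finite subgroup of $\Gamma$ is invertible. If $\Gamma$ is torsion-free, for instance if $G$ is connected, we may take $k=\Z$. A subscript $k$ denotes localization, and $\Cl(C)$ runs over the conjugacy classes of finite cyclic subgroups $C\le\Gamma$.

Over each such $C$ lies a compact abelian \emph{Cartan subgroup} $S_C\le G$, with a discrete Weyl group $W_C=\pi_0(N_G(S_C)/S_C)$. The Brauer quotient of its representation ring is a Laurent polynomial ring $R_C=k[\zeta_n][x_1^{\pm1},\dots,x_d^{\pm1}]$. The Brauer quotient $\Kb^{S_C}_*(B)$ of the K-theory of a $G$-algebra $B$ is a module over $R_C\rtimes W_C$. We enlarge this skew group ring to the \emph{Demazure algebra} $\cD_C$ by adjoining the divided differences
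\[
\partial_\alpha=(1-\alpha)^{-1}(1-r_\alpha),
\]
one for each root $\alpha$ of $S_C$, with reflection $r_\alpha$ (Definition~\ref{Def:Demazure}).

\begin{ThmIntro}[cf.\ Section~\ref{sec:Brauer}]\label{Thm:A}
The functor $\Kb_0^{S_C}$ on $\KK^G_k$ is corepresented by an object $P_C\in\Cell(G)_k$ with $\End(P_C)^{\mathrm{op}}\cong\cD_C$ and no odd endomorphisms, and
\[
\Cell(G)_k\simeq\prod_{\Cl(C)}\Loc\langle P_C\rangle .
\]
If $G$ is compact of rank $r$, each $\cD_C$ has left global dimension at most $r+1$, and at most $r$ when $k=\Q$. For $A\in\Cell(G)_k$ and $B\in\KK^G_k$ there is then a strongly convergent spectral sequence
\[
E_2^{p,*}=\prod_{\Cl(C)}\Ext^p_{\cD_C}\big(\Kb^{S_C}_*(A),\Kb^{S_C}_*(B)\big)\Longrightarrow\KK^G_*(A,B).
\]
\end{ThmIntro}

\begin{center}$***$\end{center}

Now let $k=\Q$. The rings $\cD_C$ are rarely semisimple, so a model must consist of complexes. It must also record a Postnikov invariant
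\[
\kappa_C\in H^3\big(W_C;\pi_1(S_C)\otimes\Q\big)
\]
of the classifying space of $N_G(S_C)$. From this class and the $W_C$-module of characters of $S_C$ we build a dg algebra $E_C$ with homology $(R_C\rtimes W_C)[\beta^{\pm1}]$, where $|\beta|=2$ (Definition~\ref{Def:E}). Rationally, a module over $R_C\rtimes W_C$ extends to a $\cD_C$-module in at most one way. Our main result is the following.

\begin{ThmIntro}[cf.\ Section~\ref{sec:model}]\label{Thm:B}
For every Lie group $G$ there are exact functors $F_C\colon\KK^G\to\Der(E_C)$ with $H_*F_C\cong\Kb^{S_C}_*$, which induce isomorphisms
\[
\KK^G(A,B_\Q)\cong\prod_{\Cl(C)}\Hom_{\Der(E_C)}(F_CA,F_CB)
\]
for all $A\in\Cell(G)_\Q$ and $B\in\KK^G$. They identify $\Cell(G)_\Q$ with the product of the full subcategories
\[
\{X\in\Der(E_C)\mid H_*X\text{ is a countable }\cD_C\text{-module}\}.
\]
If all $\kappa_C$ vanish, as they do when $G$ has finitely many components or is discrete, this becomes a triangulated equivalence
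\begin{equation}\label{eq:untwisted}
\Cell(G)_\Q\simeq\prod_{\Cl(C)}\Der^{\Z/2}_{\aleph_1}(\cD_C)
\end{equation}
with derived categories of $\Z/2$-graded complexes having countable homology.
\end{ThmIntro}

The twist cannot be omitted. Under \eqref{eq:untwisted} every countable module is realized in K-theory, and Example~\ref{Exa:twist} gives a two-dimensional Lie group for which this fails.

\begin{ThmIntro}[cf.\ Section~\ref{sec:tensor}]\label{Thm:C}
If $G$ is compact, \eqref{eq:untwisted} can be chosen symmetric monoidal. The product on the factor at $C$ is the derived tensor product over $R_C$, with the diagonal action of $W_C$.
\end{ThmIntro}

For finite $G$ this is \eqref{eq:BDM}.

\begin{center}$***$\end{center}

The same complexes compute the domain of the Baum--Connes assembly map. No condition is imposed on the coefficient algebra. We write $\mathfrak g$ and $\mathfrak s_C$ for the Lie algebras of $G$ and $S_C$. The functor $F_C$ is in fact defined on all $N_G(S_C)$-algebras.

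\begin{ThmIntro}[cf.\ Section~\ref{sec:BC}]\label{Thm:D}
For every Lie group $G$ and every separable $G$-C*-algebra $B$ there is a natural isomorphism with group hyperhomology
\[
K^{\mathrm{top}}_*(G;B)\otimes\Q\cong\bigoplus_{\Cl(C)}H_*\Big(W_C;\,F_C\big(B\otimes C_0((\mathfrak g/\mathfrak s_C)^*)\big)\Big).
\]
\end{ThmIntro}

\begin{Rem}
Let $G$ be compact. By Gabe and Szab\'o \cite{GS24}, two isometrically shift-absorbing actions of $G$ on stable Kirchberg algebras are cocycle conjugate if and only if they are $\KK^G$-equivalent. So the complexes in \eqref{eq:untwisted} are a complete invariant for those actions which lie in $\Cell(G)_\Q$. In rank one the rings $\cD_C$ are hereditary, and the modules $\Kb^{S_C}_*$ already suffice.
\end{Rem}

\begin{Rem}
Cartan subgroups are due to Segal \cite{Se68}. For compact connected groups the algebra $\cD_1$ is that of Demazure and Kostant--Kumar \cite{De74,KK90}, and its action on torus-equivariant K-theory is studied in \cite{HLS10}. Lemma~\ref{Lem:full} is a variant of a known fact about nil-Hecke algebras; see \cite{Lo17}. Descent from the normalizer of a maximal torus also underlies the model for toral $G$-spectra in \cite{BGK18}, although we use no results on rational $G$-spectra. The definition of $E_C$ is suggested by Snaith's description of K-theory as a localization of $\Sigma^\infty_+\C P^\infty$ \cite{Sn81}.

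We make no claim at primes dividing the order of a finite subgroup of $\Gamma$, and we construct the algebraic model only over $\Q$.
\end{Rem}

\begin{Cont*}
Sections~\ref{sec:Demazure} and~\ref{sec:cell} set up Demazure algebras and cell algebras. Sections~\ref{sec:Brauer} to~\ref{sec:BC} prove the four theorems in order.
\end{Cont*}

\section{Cartan subgroups and Demazure algebras}\label{sec:Demazure}

We write $H^0$ for the identity component of a group $H$, and $\T$ for the circle group.

\begin{Rec}\label{Rec:Lie}
A Lie group $U$ with finitely many components has a maximal compact subgroup $K$, with $\pi_0K=\pi_0U$, and every compact subgroup of $U$ is conjugate into $K$. There are a real $K$-representation $V$ and a diffeomorphism $U\cong V\times K$ under which two-sided multiplication by $K$ reads $x(v,y)z=(xv,xyz)$ \cite[Ch.\,XV]{Ho65}.

A \emph{Cartan subgroup} of a compact Lie group $K$ is a topologically cyclic closed subgroup of finite index in its normalizer. Taking images in $\pi_0K$ gives a bijection from conjugacy classes of Cartan subgroups to conjugacy classes of cyclic subgroups of $\pi_0K$ \cite[\S1]{Se68}.
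\end{Rec}

\begin{Not}\label{Not:groups}
Given a finite cyclic $C\le\Gamma$, let $U\le G$ be its preimage, $K$ a maximal compact subgroup of $U$, and $S$ a Cartan subgroup of $K$ mapping onto $C$. Thus $S$ is unique up to conjugacy in $U$. Put
\[
N=N_G(S),\qquad W=\pi_0(N/S),\qquad W_0=N_K(S)/S .
\]
The group $W_0$ is finite. We add a subscript $C$ to these and later symbols only when $C$ varies.
\end{Not}

\begin{Lem}\label{Lem:Cartan}
The following hold.
\begin{enumerate}[\rm(a)]
\item $S$ fixes a point of the flag manifold of $K^0$. The stabilizer of this point in $K$ is $M=TS$, where $T$ is a maximal torus of $K^0$ and $(T^S)^0=S^0$.
\item Every prime dividing $|\pi_0S|$ divides $|C|$. A closed subgroup $H\le S$ maps onto $C$ if and only if $HS^0=S$.
\item For such an $H$, let $Z$ be the identity component of its centralizer in $K$. Then $Z\cap S=S^0$ is a maximal torus of $Z$, and the Weyl group of $Z$ embeds in $W_0$.
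\item The components of $N/S$ are contractible, and there is an exact sequence $1\to W_0\to W\to N_\Gamma(C)/C\to1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) View the flag manifold as the variety of Borel subalgebras of $\mathfrak k\otimes\C$. The group $K$ acts holomorphically on it, and the equivariant Dolbeault index is $1$. By the holomorphic Lefschetz formula, a topological generator of $S$ has a fixed point. Its stabilizer meets $K^0$ in a maximal torus $T$, and equals $TS$ because $S$ maps onto $C$. Since $W_0$ is finite we have $\mathfrak k^S=\mathfrak s$, so $(T^S)^0=S^0$.

(b) The group $S$ acts on $T$ through $C$. The norm map $T\to T^S$ has connected image, and it sends $t\in S\cap K^0\subseteq T^S$ to $t^{|C|}$. So $|C|$ annihilates the kernel of $\pi_0S\to C$. Both claims follow, because $\pi_0S$ is cyclic.

(c) A torus of $Z$ containing $S^0$ centralizes $HS^0=S$, so it equals $S^0$. Maximal tori of $Z$ are their own centralizers, whence $Z\cap S=S^0$. Finally, $N_Z(S^0)$ normalizes $HS^0$.

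(d) The group $N_U(S)$ acts on $(U/K)^S\cong V^S$. Every tangent space of this manifold is a quotient of $\mathfrak u^S$, so the orbits are open and the action is transitive. Thus $N_U(S)/S$ is a principal $W_0$-bundle over the vector space $V^S$. It is also an open subgroup of $N/S$, namely the kernel of $N/S\to N_\Gamma(C)/C$. The latter map is onto because $S$ is unique up to conjugacy in $U$.
\end{proof}

\begin{Def}\label{Def:R}
Let $e\in k\otimes\Rep(C)$ be the idempotent in the representation ring whose character is the indicator function of the generators of $C$. We use the same letter for its inflations. The \emph{Brauer quotient} of $k\otimes\Rep(S)=k[\widehat S]$ is $R=e\,k[\widehat S]$. Writing $S\cong\Z/n\times\T^d$, Lemma~\ref{Lem:Cartan}(b) gives
\[
R\cong k[\zeta_n][x_1^{\pm1},\dots,x_d^{\pm1}] .
\]
This is the quotient of $k[\widehat S]$ by the classes induced from proper open subgroups, as in \cite{BDM24}. It is a domain into which the character group $\widehat S$ embeds, and we call its fraction field $\F$. We set $\Lambda=R\rtimes W$ and $\Lambda_0=R\rtimes W_0$.
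\end{Def}

\begin{Def}\label{Def:Demazure}
A \emph{root} is a character $\alpha$ of $S$ which occurs in $\mathfrak k\otimes\C$ and is nontrivial on $S^0$. Then $\ker(\alpha)S^0=S$, so Lemma~\ref{Lem:Cartan}(c) applies to $\ker\alpha$. The resulting group $Z_\alpha$ has semisimple rank one. Its Weyl group is generated by an involution $r_\alpha\in W_0$ which inverts $\alpha$. The \emph{Demazure algebra} $\cD$ is the subring of the skew group ring $\F\rtimes W$ generated by $\Lambda$ and all $\partial_\alpha=(1-\alpha)^{-1}(1-r_\alpha)$. We will also use the elements
\[
y_\alpha=(1+r_\alpha)(1-\alpha)^{-1}=1+\alpha\partial_\alpha .
\]
\end{Def}

\begin{Exa}
For discrete $G$ we have $\cD_C=k[\zeta_{|C|}]\rtimes W_G(C)$. For compact connected $G$ there is a single algebra, generated by the representation ring of a maximal torus and the usual Demazure operators. For $G=O(2)$ there are no roots, and the two algebras are $k[x^{\pm1}]\rtimes\Z/2$ and $k[\Z/2]$.
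\end{Exa}

\begin{Lem}\label{Lem:full}
If $k=\Q$, every $\Lambda$-linear map between $\cD$-modules is $\cD$-linear.
\end{Lem}

\begin{proof}
Let $f$ be such a map. Fix a root $\alpha$, omit it from the subscripts, and put $g=f\partial-\partial f$. In $\cD$ we have
\[
(1-\alpha)\partial=1-r,\qquad\partial\alpha=\alpha^{-1}\partial-(1+\alpha^{-1}),\qquad\partial(1+r)=0,\qquad ry=y .
\]
The first identity gives $(1-\alpha)g=0$, and the second gives $g\alpha=\alpha^{-1}g$. Hence $g\alpha^{\pm1}=g$. By the third, $g$ vanishes on $r$-invariant elements, so $gy=0$ by the fourth. This says that $g\partial=-g$. Therefore $-g=g\partial\alpha=g\partial-2g=-3g$, and $g=0$.
\end{proof}

\section{Proper cell algebras}\label{sec:cell}

\begin{Rec}\label{Rec:KK}
We use the following facts about the Kasparov category $\KK^G$ of separable $G$-C*-algebras.
\begin{enumerate}[\rm(a)]
\item It is tensor triangulated with countable coproducts, and its exact triangles are those isomorphic to mapping cone triangles \cite{MN06}. It is the universal target for homotopy invariant, stable, split exact functors into additive categories. Each morphism is a composite of $*$-homomorphisms and inverses of such \cite{Th98,Me00}.

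\item Let $K$ be a compact Lie group. Induction from a closed subgroup is right adjoint to restriction and satisfies the projection formula. For a closed $K$-manifold $X$, the object $C(X)$ has the tensor dual $C(X)^\vee\cong C_0(T^*X)$, and $C_0(V)\cong\C$ for every complex representation $V$ \cite{Ka88}. Let $\Cell(K)^c$ be the thick subcategory generated by the $C(K/H)$. Compact $K$-manifolds are finite $K$-CW complexes. Hence $\Cell(K)^c$ contains $C(X)$, $C_0(T^*X)$ and $C_0(V)$ for real $V$, and these subcategories are stable under tensor products, duals and restriction.

\item If $U\le G$ is open, $\Ind_U^G$ is left adjoint to restriction. If $U$, $K$, $V$ are as in Recollection~\ref{Rec:Lie}, then $J=\Ind_K^U(-\otimes C_0(V^7))$ is left adjoint to $\Res^U_K$ \cite[\S3]{MN06}. The composite $\Res^U_KJ\cong-\otimes C_0(V^8)$ is isomorphic to the identity. Therefore the unit of this adjunction is invertible \cite[Lem.\,A1.1.1]{Jo02}.

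\item In a triangulated category with countable coproducts, call $P$ \emph{compact} if $\Hom_*(P,-)$ takes countable values and preserves countable coproducts. Given countably many compact objects $P_i$, every $B$ has a \emph{cellular approximation} $B'\to B$. This means that $B'\in\Loc\langle P_i\rangle$ and that all $\Hom_*(P_i,-)$ invert the map. In particular, the $P_i$ generate as soon as they detect zero objects \cite[\S6]{MN06}, \cite[\S2]{De10}.
\end{enumerate}
\end{Rec}

\begin{Not}
Let $\KK^G_k$ be the full subcategory of objects on which all integers invertible in $k$ act invertibly, and let $\Cell(G)_k=\Cell(G)\cap\KK^G_k$. The reflection $B\mapsto B_k$ onto $\KK^G_k$ is the tensor product with the UHF algebra whose $K_0$-group is $k$ (with $\C$, if $k=\Z$). The above adjunctions restrict to these subcategories. Until the end of Section~\ref{sec:Brauer} we work in them, omit the subscript $k$ on objects, and write $\unit$ for the tensor unit. Idempotents split, so $eB$ makes sense for $B$ in $\KK^S_k$ or $\KK^K_k$.
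\end{Not}

\begin{Def}
For an $S$-algebra $B$, let $\Kb^S_*(B)=e\,(k\otimes K^S_*(B))$. If $B$ is an $N$-algebra, conjugation defines an action of $N$ on this $R$-module. Both $S$ and $N^0$ act trivially, so $\Kb^S_*(B)$ is a countable $\Z/2$-graded $\Lambda$-module.
\end{Def}

\begin{Lem}\label{Lem:abelian}
If $X\in\Cell(S)^c$, then $eX$ lies in the thick subcategory of $\KK^S_k$ generated by $e\unit$. For $Y$ in that thick subcategory and $B\in\KK^S_k$:
\begin{enumerate}[\rm(a)]
\item If $\Kb^S_*(B)=0$, then $\Kb^S_*(Y\otimes B)=0$.
\item If $\Kb_0^S(Y)$ is projective over $R$ and $\Kb^S_1(Y)=0$, then
\[
\KK^S_*(Y,B)\cong\Hom_R(\Kb^S_0Y,\Kb^S_*B),\qquad\Kb^S_*(Y\otimes B)\cong\Kb^S_0Y\otimes_R\Kb^S_*B .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
For the first claim we may take $X=C(S/H)$. If $HS^0\ne S$, then $e$ restricts to zero on $H$, so $eX=0$. Otherwise $S/H$ is a torus, and thus a product of unit circles in one-dimensional representations. By Bott periodicity, the function algebra of such a circle is the cone of an endomorphism of $\unit$.

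Part (a) follows by d\'evissage. In (b), the module $\Kb^S_0Y$ is finitely generated, as $R$ is noetherian. Realize it by a retract $Y'$ of a finite sum of copies of $e\unit$. The resulting map $Y'\to Y$ is invertible on K-theory, hence invertible. Both formulas are clear for $Y'$.
\end{proof}

\begin{Lem}\label{Lem:retract}
If $G$ is compact, $\unit$ is a retract of $\bigoplus_{\Cl(C)}\Ind_{S_C}^G(e_C\unit)$ in $\KK^G_k$.
\end{Lem}

\begin{proof}
Comparing characters gives $\sum_{\Cl(C)}|N_\Gamma(C)/C|^{-1}\operatorname{ind}_C^\Gamma(e_C)=1$ in $k\otimes\Rep(\Gamma)$. The endomorphism $\operatorname{ind}_C^\Gamma(e_C)$ of $\unit$ factors through $\Ind_C^\Gamma(e_C\unit)$. After inflation to $G$, the unit is therefore a retract of $\bigoplus\Ind_{K_C}^G(e_C\unit)$. So it suffices to fix $C$ and to show that $e\unit$ is a retract of $\Ind_S^K(e\unit)$ in $\KK^K_k$.

Let $M=TS$ be as in Lemma~\ref{Lem:Cartan}(a). The Dolbeault class of the flag manifold $K/M$ splits the map $\unit\to C(K/M)$. Hence $e\unit$ is a retract of $\Ind_M^K(e\unit)$.

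In $\KK^M_k$, compose $\unit\to C(M/S)$ with the de Rham class. The result is the equivariant Euler characteristic of the torus $M/S=T/(T\cap S)$, a virtual representation of $\pi_0M=C$. Its value at a generator $x$ of $C$ is $\det(1-x\mid\mathfrak t/\mathfrak s)$. The representation $\mathfrak t/\mathfrak s$ is defined over $\Q$ and has no nonzero fixed vectors. So this determinant is a product of values $\Phi_m(1)$ of cyclotomic polynomials, with $m>1$ dividing $|C|$. It is independent of $x$ and is a unit of $k$. Thus $e\unit$ is a retract of $eC(M/S)=\Ind_S^M(e\unit)$.
\end{proof}

\begin{Prop}\label{Prop:detect}
Let $G$ be any Lie group, and let $B\in\KK^G_k$ satisfy $\Kb^{S_C}_*(B)=0$ for all $C$. Then $K^H_*(B)=0$ for all compact $H\le G$. If $B\in\Cell(G)_k$, then $B=0$.
\end{Prop}

\begin{proof}
Choose a maximal compact subgroup $K'\supseteq H$ of $G^0H$. Its Cartan subgroups are $G$-conjugate to some of the $S_C$. Let $X\in\Cell(K')^c$. By Lemma~\ref{Lem:retract}, the group $K^{K'}_*(X\otimes B)$ is a retract of a sum of groups $\Kb^S_*(X\otimes B)$. These vanish by Lemma~\ref{Lem:abelian}(a). The case $X=C(K'/H)$ is the first claim.

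By duality, $\KK^{K'}_*(X,B)=0$ for all such $X$. By Recollection~\ref{Rec:KK}(c), the left adjoint of $\Res^G_{K'}$ sends $C(K'/H)\otimes C_0(V)$ to $C_0(G/H)$, for the appropriate $V$. So $\KK^G_*(C_0(G/H),B)=0$ for all compact $H$, and the second claim follows.
\end{proof}

\begin{Rem}\label{Rem:bootstrap}
For compact $G$, the bootstrap class is generated by the algebras $\Ind_H^G\End(V)$, with $V$ a projective representation of $H$. It consists of the algebras which are $\KK^G$-equivalent to type~I ones \cite[\S3.1]{DEM14}. The Dolbeault class makes $\End(V)$ a retract of $\End(V)\otimes C(\mathbb PV)$, which is equivariantly Morita equivalent to $C(\mathbb PV)$. So the bootstrap class equals $\Cell(G)$.
\end{Rem}

\section{Operations on Brauer quotients}\label{sec:Brauer}

Fix $C$ and put $I=\Ind_S^K(e\unit)=eC(K/S)\in\KK^K_k$. Its dual $I^\vee$ corepresents $\Kb^S_0$ on $\KK^K_k$. The universal class $u\in\Kb^S_0(I^\vee)=\KK^S(I,\unit)$ is evaluation at the base point of $K/S$.

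\begin{Prop}\label{Prop:lattice}
The group $\Kb^S_1(I^\vee)$ vanishes, and $\cO_0=\Kb^S_0(I^\vee)$ is finitely generated and projective over $R$. There is a $\Lambda_0$-linear embedding $\cO_0\to\F\rtimes W_0$ with $u\mapsto1$, whose image contains every $\partial_\alpha$ and is contained in $\cD$.
\end{Prop}

\begin{proof}
Write $h_*(X)=\Kb^S_*(C(X))$ for a compact $S$-manifold $X$. Let $\mathfrak p$ be a prime ideal of $R$. The characters congruent to $1$ modulo $\mathfrak p$ form the annihilator of a closed subgroup $H\le S$. The map $k[\widehat S]\to R/\mathfrak p$ factors through $k[\widehat H]$ and sends $e$ to $1$, so $H$ maps onto $C$. If a closed subgroup $H'$ does not contain $H$, some character $\chi$ is trivial on $H'$ but not on $H$. Then $1-\chi\notin\mathfrak p$ annihilates $h_*(S/H')$. Induction over cells gives the usual localization isomorphism
\begin{equation}\label{eq:localization}
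h_*(K/S)_{\mathfrak p}\cong h_*\big((K/S)^H\big)_{\mathfrak p}.
\end{equation}

We describe $(K/S)^H$. Let $Z$ be as in Lemma~\ref{Lem:Cartan}(c), with Weyl group $W_Z\le W_0$. The tangent spaces of $(K/S)^H$ are quotients of $\mathfrak k^H$, so its components are the $Z$-orbits. If $gS$ is fixed by $H$, then Lemma~\ref{Lem:Cartan}(c), applied to $H\le gSg^{-1}$, shows that its stabilizer in $Z$ is a maximal torus. Each orbit thus contains a point fixed by $S^0$, and hence by $S=HS^0$. Since $(K/S)^S=W_0$, we obtain
\begin{equation}\label{eq:fixed}
(K/S)^H=\coprod_{w\in W_Z\backslash W_0}(Z/S^0)\,w .
\end{equation}
Each piece is $S$-equivariantly isomorphic to the flag manifold $Z/S^0$. On the latter, $S$ acts through the maximal torus of the adjoint group of $Z$. In particular the roots of $Z$ are roots in the sense of Definition~\ref{Def:Demazure}, with the same reflections.

The Bruhat cells are complex representations of $S$, so $h_*(Z/S^0)$ is free and even. By \eqref{eq:localization}, the finitely generated module $h_*(K/S)$ is projective and even. Lemma~\ref{Lem:abelian}(b) now gives $\Kb^S_1(I^\vee)=0$ and $\cO_0=\Hom_R(h_0(K/S),R)$.

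For $\mathfrak p=0$ we have $H=S$. Hence the evaluations $w\cdot u$ at the points $w\in W_0$ form a basis of $\F\otimes_R\cO_0$. This identifies $\F\otimes_R\cO_0$ with $\F\rtimes W_0$ as a $\Lambda_0$-module. The element $\sum c_ww$ corresponds to the functional $x\mapsto\sum c_w\,x|_w$.

We recall the dual of $h_0(Z/S^0)$ in these terms \cite{De74,KK90}. For each element of $W_Z$ choose a reduced word, and let $\Sigma\to Z/S^0$ be its Bott--Samelson variety. It maps onto the Schubert variety, isomorphically over the open cell. The functionals $x\mapsto\operatorname{index}(\Sigma,x)$ are therefore unitriangular for the Bruhat filtration, and form a basis of the dual. By the holomorphic Lefschetz formula, each of them is a product $y_{\alpha_1}\cdots y_{\alpha_l}$ for suitable roots $\alpha_i$ of $Z$.

By \eqref{eq:localization} and \eqref{eq:fixed}, the module $(\cO_0)_{\mathfrak p}$ is thus spanned over $R_{\mathfrak p}$ by elements $y_{\alpha_1}\cdots y_{\alpha_l}w$ of $\cD$. As $\mathfrak p$ is arbitrary, $\cO_0\subseteq\cD$. Finally, for any root $\alpha$, the index on the sphere $Z_\alpha/S^0\subseteq K/S$, with one of its two invariant complex structures, is the functional $y_\alpha$. So $y_\alpha\in\cO_0$, and $\partial_\alpha\in\cO_0$.
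\end{proof}

We pass from $K$ to $G$ by setting
\[
P'=J(I^\vee)\in\KK^U_k,\qquad P=P_C=\Ind_U^GP'\in\Cell(G)_k .
\]
By Recollection~\ref{Rec:KK}(c), $\Res^U_KP'\cong I^\vee$, and $P$ corepresents $\Kb^S_0$ on $\KK^G_k$. In particular $P$ is compact.

\begin{Lem}\label{Lem:Mackey}
If $C'$ is not conjugate to $C$, then $\Kb^{S_{C'}}_*(P)=0$. For every $N$-algebra $Y$,
\[
\Kb^S_*(P\otimes Y)\cong\Lambda\otimes_{\Lambda_0}\Kb^S_*(P'\otimes Y).
\]
\end{Lem}

\begin{proof}
Let $C'$ be arbitrary and put $S'=S_{C'}$. The algebra $P$ is a direct sum of translates of $P'$, indexed by $G/U=\Gamma/C$. Group the summands into $S'$-orbits. An orbit with more than one point gives an algebra induced from a subgroup of $S'$ which does not map onto $C'$. It is annihilated by $e_{C'}$.

A fixed point $gU$ gives the restriction of $P'$ to $g^{-1}S'g\le U$. This subgroup is conjugate in $U$ into $K$, and $I^\vee=eI^\vee$. So the restriction vanishes unless $g^{-1}C'g=C$. This proves the first claim.

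For $C'=C$, the surviving summands are indexed by $N_\Gamma(C)/C$, also after tensoring with $Y$. By Lemma~\ref{Lem:Cartan}(d), $W$ permutes them transitively with stabilizer $W_0$.
\end{proof}

\begin{Thm}\label{Thm:operations}
The group $\Kb^S_1(P)$ vanishes,  and the ring $\cO=\End(P)^{\mathrm{op}}$ of natural operations on $\Kb^S_0$ is isomorphic to $\cD$, compatibly with the maps from $\Lambda$. As a left module, $\cD$ is projective over $R$. If $k=\Q$, it is finitely generated and projective over $\Lambda$.
\end{Thm}

\begin{proof}
By Lemma~\ref{Lem:Mackey} and Proposition~\ref{Prop:lattice}, we have $\Kb^S_1(P)=0$ and $\cO=\Kb^S_0(P)=\Lambda\otimes_{\Lambda_0}\cO_0$, with $1$ corresponding to $1\otimes u$. This gives a left $\Lambda$-linear embedding $j\colon\cO\to\F\rtimes W$ with $j(1)=1$ and image $\Lambda\cO_0$.

For $a,b\in\cO$, choose $0\ne c\in R$ with $ca\in\Lambda$. Then $c\,j(ab)=(ca)\,j(b)=c\,j(a)j(b)$. So $j$ is multiplicative. Its image is a subring of $\cD$ containing $\Lambda$ and all $\partial_\alpha$, and hence equals $\cD$.

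Projectivity over $R$ follows from that of $\cO_0$. If $k=\Q$, averaging over $W_0$ shows that $\cO_0$ is projective over $\Lambda_0$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
The countably many compact objects $P_C$ generate $\Cell(G)_k$ by Proposition~\ref{Prop:detect}. They are mutually orthogonal by Lemma~\ref{Lem:Mackey}. So the direct sum functor $\prod\Loc\langle P_C\rangle\to\Cell(G)_k$ is an equivalence. Theorem~\ref{Thm:operations} identifies the endomorphisms.

Now let $G$ be compact. Then $P$ is the dual of $\Ind_S^G(e\unit)$, since both corepresent $\Kb^S_0$. Thus Lemma~\ref{Lem:abelian}(b) applies to $e_{C'}\Res^G_{S_{C'}}P$ for every $C'$. It gives
\[
\KK^G\big(P,\Ind_{S_{C'}}^G(e_{C'}\unit)\otimes B\big)\cong\Hom_{R_{C'}}\big(\Kb_0^{S_{C'}}P,\Kb_0^{S_{C'}}B\big),
\]
compatibly with endomorphisms of $P$. This vanishes unless $C'$ is conjugate to $C$. By Lemma~\ref{Lem:retract}, the $\cD$-module $\Kb^S_0B$ is therefore a retract of the coinduced module $\Hom_R(\cD,\Kb^S_0B)$, naturally in $B$.

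Taking $B=P$ shows that $\cD$ is a bimodule retract of $\Hom_R(\cD,\cD)$. Here $\cD$ is finitely generated and projective over $R$. Tensoring over $\cD$ with any left module $X$ thus exhibits $X$ as a retract of $\Hom_R(\cD,X)$. Coinduction is exact and preserves injectives, so the injective dimension of $X$ is at most the global dimension of $R$. The latter is at most $\dim S+1$, and equals $\dim S$ if $k=\Q$.

The spectral sequence is the one associated in \cite{Me08} with the compact generators $P_C$; cf.\ \cite[\S5]{De14}. Its second page consists of Ext groups over their endomorphism rings. It converges strongly, because $A$ lies in the subcategory they generate and has a projective resolution of finite length.
\end{proof}

\section{The rational model}\label{sec:model}

From now on $k=\Q$. We first show that any exact functor which lifts $\Kb^S_*$ to dg modules yields a model. Then we construct such a functor.

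\begin{Prop}\label{Prop:recognition}
Let $E$ be a dg algebra with $H_*E=\Lambda[\beta^{\pm1}]$, where $|\beta|=2$. Let $F\colon\KK^G_\Q\to\Der(E)$ be an exact functor with a natural $\Lambda$-linear isomorphism $H_0F\cong\Kb^S_0$. Then
\[
F\colon\KK^G(A,B)\longrightarrow\Hom_{\Der(E)}(FA,FB)
\]
is bijective for all $A\in\Loc\langle P\rangle$ and all $B$. The essential image of $\Loc\langle P\rangle$ consists of the dg modules whose homology is countable and extends to a $\cD$-module.
\end{Prop}

\begin{proof}
For a $\Lambda$-module $X$, consider evaluation at $1$,
\[
\operatorname{ev}\colon\Hom_\Lambda(\cD,X)\to X .
\]
If $X$ extends to a $\cD$-module, this map is bijective by Lemma~\ref{Lem:full}. The converse holds because its source is a $\cD$-module.

By Theorem~\ref{Thm:operations}, $H_*FP=\cD[\beta^{\pm1}]$ is finitely generated and projective over $H_*E$. Hence $\Hom(FP,X)=\Hom_\Lambda(\cD,H_0X)$ for every dg module $X$. In the composite
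\[
\KK^G(P,B)\xrightarrow{\ F\ }\Hom(FP,FB)=\Hom_\Lambda(\cD,\Kb^S_0B)\xrightarrow{\ \operatorname{ev}\ }\Kb^S_0B ,
\]
the last map is bijective, and so is the composite, which is the Yoneda isomorphism. Thus $F$ is bijective on morphisms out of $P$. It preserves countable coproducts, as one checks on homology. The first claim follows by d\'evissage.

Let $\mathcal X\subseteq\Der(E)$ be the subcategory in the statement, and let $E\to FP$ classify $1\in\cD$. Then $\mathcal X$ consists of the $X$ with countable homology for which $\Hom_*(FP,X)\to\Hom_*(E,X)$ is bijective. So $\mathcal X$ is triangulated and closed under countable coproducts. In it, $FP$ is compact and detects zero objects. Hence $\mathcal X=\Loc\langle FP\rangle$, which is the essential image.
\end{proof}

\begin{Def}\label{Def:kappa}
Let $Y\to BN$ be the regular covering with group $W$. By Lemma~\ref{Lem:Cartan}(d) we have $Y\simeq BS$. Integral singular cochains therefore give an exact sequence of $\Z W$-modules
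\begin{equation}\label{eq:Yoneda}
0\to\Z\to C^0(Y)\to C^1(Y)\to Z^2(Y)\to\widehat S\to0 .
\end{equation}
We define $\kappa$ as the image of its Yoneda class in
\[
\Ext^3_{\Z W}(\widehat S,\Q)=H^3\big(W;\Hom(\widehat S,\Q)\big)=H^3(W;\pi_1S\otimes\Q).
\]
It vanishes if $W$ or $S$ is finite.
\end{Def}

\begin{Def}\label{Def:E}
Represent $\kappa$ by an exact sequence $0\to\Q\to L_2\to L_1\to L_0\to\widehat S\to0$ of $\Z W$-modules. Let $\mathbf L$ be the simplicial abelian group corresponding to the complex $L$ under Dold--Kan. Its normalized chains $C_*(\mathbf L;\Q)$ form a commutative dg algebra with $W$-action. The homology is $\Q[\widehat S][\beta]$, where $\beta$ is the $W$-invariant cycle given by $1\in\Q\subseteq L_2$. Invert $\beta$ and all $0$-chains representing $e$, and put
\[
E=C_*(\mathbf L;\Q)[\beta^{-1},e^{-1}]\rtimes W .
\]
Thus $H_*E=\Lambda[\beta^{\pm1}]$. Any two choices of $L$ are connected by quasi-isomorphisms, and so are the resulting dg algebras. If $\kappa=0$ we may take $L=\widehat S\oplus\Q[2]$, and then $E\simeq\Lambda[\beta^{\pm1}]$.
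\end{Def}

To make $E$ act on K-theory, we realize $\mathbf L\rtimes W$, up to rational homology equivalence, by a topological group acting on a C*-algebra. Let $\cH=L^2(G\times[0,1])$, with the right regular representation $\rho$ of $G$. Let $\widetilde\cA$ be the group of unitary multiplication operators $f$ on $\cH$ for which there is a character $\chi_f\in\widehat S$ with
\[
\rho_sf\rho_s^{-1}=\chi_f(s)f\qquad(s\in S).
\]
We give it the strong operator topology and put $\cA=\widetilde\cA/\T$. These groups are abelian. Conjugation by $\rho$ defines a continuous action of $N$ on $\widetilde\cA$, and of $N/S$ on $\cA$.

\begin{Lem}\label{Lem:group}
We have $\pi_0\cA=\widehat S$, and $\cA^0$ is a classifying space for $\T$. The dg algebras $C_*(\cA\rtimes N/S;\Q)$ and $C_*(\mathbf L;\Q)\rtimes W$ are connected by quasi-isomorphisms which are compatible with $N/S\to W$. On $\widehat S$, these can be chosen to induce either the identity or the inversion.
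\end{Lem}

\begin{proof}
The homomorphism $f\mapsto\chi_f$ is onto, since $G\to G/S$ has a Borel section. It is locally constant, since operators with different characters send an $S$-fixed unit vector to orthogonal vectors. Its kernel is the group of measurable functions $G/S\times[0,1]\to\T$, modulo null sets. This kernel is contractible: at time $t$, replace a function by $1$ on $G/S\times[0,t]$. The first sentence follows, as $\widetilde\cA\to\cA$ is a principal $\T$-bundle.

By taking singular complexes, we regard a topological abelian group with an action of a group $H$ as a local system of connective chain complexes on $BH$. Let $p\colon BN\to B(N/S)\simeq BW$ be the projection, whose fibre is $BS$. The extension $\T\to\widetilde\cA\to\cA$ is $N$-equivariant, with trivial action on $\T$. Its connecting map is a morphism $p^*\cA\to\T[1]\simeq\Z[2]$ over $BN$. By adjunction we obtain
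\[
\cA\longrightarrow\tau_{\ge0}\big(Rp_*\Z[2]\big)
\]
over $BW$, that is, in $\Der(\Z W)$. On underlying spaces this is the map $\cA\to\operatorname{Map}(BS,B\T)$ which classifies the $S$-equivariant circle bundle $\widetilde\cA\to\cA$. On $\pi_0$ it is, up to sign, the first Chern class $\widehat S\cong H^2(BS;\Z)$. On $\pi_2$ it is bijective because $\cA^0\to B\T$ is an equivalence. The other homotopy groups vanish on both sides.

So $\cA$ is isomorphic in $\Der(\Z W)$ to the three-term complex in \eqref{eq:Yoneda}. Pushing out along $\Z\to\Q$ yields $L$, and does not change the rational homology of the associated simplicial group. Now form semidirect products and take chains. For the last sentence, compose with the automorphism $-1$ of $L$ if necessary.
\end{proof}

For an $N$-C*-algebra $B$, consider the fixed point algebra
\[
D(B)=\big(B\otimes\cK(\cH)\big)^S
\]
of the diagonal action. Conjugation by $f\in\widetilde\cA$ on the second factor commutes with the action of $S$. Together with the diagonal action of $N$, this gives a continuous action of $\cA\rtimes N/S$ on $D(B)$, natural in $B$.

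\begin{Lem}\label{Lem:action}
There is a natural isomorphism $K_*(D(B))\cong K^S_*(B)$. Under it, $N/S$ acts by conjugation, $f$ acts as multiplication by $\chi_f^{\pm1}$ (with a sign independent of $f$), and a generator of $\pi_2\cA$ acts as the Bott isomorphism.
\end{Lem}

\begin{proof}
As a representation of $S$, the space $\cH$ is $L^2(S)\otimes\ell^2$. So $D(B)\cong(B\rtimes S)\otimes\cK$, and the Green--Julg isomorphism is the composite
\[
K_*(D(B))\to K^S_*(B\otimes\cK(\cH))\cong K^S_*(B).
\]
The Morita equivalence $\cH$ is $N$-equivariant, which identifies the action of $N/S$. Twisting this bimodule by conjugation with $f$ changes its $S$-action by $\chi_f^{\pm1}$, which identifies the action of $f$.

A map $S^2\to\cA^0$ defines an automorphism of $C(S^2,D(B))$. Locally on $S^2$ it is implemented by unitary multipliers from $\widetilde\cA$, whose transition functions are those of the line bundle classified by $S^2\to\cA^0\simeq B\T$. The automorphism therefore acts on K-theory as multiplication by this line bundle. For a generator of $\pi_2\cA$, the reduced class of the bundle is a Bott element.
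\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
Let $\mathbf K$ be the K-theory spectrum functor, in a model built from spaces of $*$-homomorphisms, as in \cite{Jo03}. A continuous group action on a C*-algebra induces one on its spectrum. Rational spectra with an action of a topological group $\mathcal G$ are equivalent to dg modules over $C_*(\mathcal G;\Q)$ \cite{Sh07}. By Lemma~\ref{Lem:group}, we may thus view $\mathbf K(D(B))\otimes\Q$ as a dg module over $C_*(\mathbf L;\Q)\rtimes W$. We choose the sign so that $\widehat S$ acts on homology by the usual multiplication. Define
\[
F(B)=E\otimes^{\mathrm L}_{C_*(\mathbf L;\Q)\rtimes W}\big(\mathbf K(D(B))\otimes\Q\big).
\]
By Lemma~\ref{Lem:action}, $\beta$ already acts invertibly on $\mathbf K(D(B))\otimes\Q$. So $F(B)$ is just the summand cut out by $e$, and $H_*F(B)\cong\Kb^S_*(B)$ as $\Lambda$-modules.

As a functor from $G$-C*-algebras to $\Der(E)$, our $F$ is homotopy invariant, stable and split exact, since its homology is. It therefore descends to $\KK^G$. It is exact, because $D$ preserves suspensions and mapping cones, and $\mathbf K$ turns these into loops and homotopy fibres. Also $F(B)\cong F(B_\Q)$.

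Proposition~\ref{Prop:recognition} now applies to each $F=F_C$. Moreover, $F_C$ vanishes on $\Loc\langle P_{C'}\rangle$ when $C'$ is not conjugate to $C$. With the splitting of Theorem~\ref{Thm:A}, this proves the first two assertions.

If $\kappa=0$, then $\Der(E)\simeq\Der(\Lambda[\beta^{\pm1}])=\Der^{\Z/2}(\Lambda)$. The proof of Proposition~\ref{Prop:recognition} applies without change to the restriction functor $\Der^{\Z/2}_{\aleph_1}(\cD)\to\Der^{\Z/2}(\Lambda)$, with the generator $\cD$ in place of $P$. So this functor is fully faithful and has the same essential image as $F$ has on $\Loc\langle P\rangle$. This gives \eqref{eq:untwisted}. Finally, $W$ is finite if $\Gamma$ is, and $S$ is finite if $G$ is discrete.
\end{proof}

\begin{Exa}\label{Exa:twist}
Let $H=\Z\times\Z\times\R$, with the product
\[
(m,n,x)(m',n',x')=(m+m',n+n',x+x'+mn').
\]
It has the character $\varphi(m,n,x)=\exp(2\pi ix)$. Put $G=(\T\times H)\rtimes\Z$, where the generator acts by $(z,h)\mapsto(z\varphi(h),h)$. Then $\Gamma=W=\Z^3$, the only Cartan subgroup is the central circle $S=\T$, and $\cD=\Lambda=\Q[\Z^4]$.

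We claim that $\kappa\ne0$. The character $\varphi$ does not lift to a continuous homomorphism $H\to\R$, because $(0,0,1)$ is a commutator. So $c_1(\varphi)\neq0$ in $H^2(BH;\Z)\cong\Z$. If $\kappa$ were zero, the generator $c$ of $H^2(B\T;\Q)$ would extend to $BG$. On $B\T\times BH$, this extension would have the form $c+y$ with $y\in H^2(BH;\Q)$, and would be $\Z$-invariant. But the generator of $\Z$ sends it to $c+c_1(\varphi)+y$.

Next we show that no $G$-C*-algebra $B$ has $K^\T_0(B)\otimes\Q\cong\Q$ and $K^\T_1(B)\otimes\Q=0$. Write $C_*(\mathbf L;\Q)[\beta^{-1}]=\bigoplus_{\chi\in\widehat S}A_\chi$ according to the components $\mathbf L_\chi$ of $\mathbf L$. Each $A_\chi$ is a $\Q[\beta^{\pm1}]$-module with $W$-action. For $B$ as above, $F(B)$ would be an invertible object among such modules, and multiplication $A_\chi\otimes F(B)\to F(B)$ would be an equivalence. Hence $A_\chi\simeq\Q[\beta^{\pm1}]$, with the trivial action.

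However, for $\chi\ne1$ the linearization $\Q[\mathbf L_\chi]\to\mathbf L\otimes\Q$ is bijective on $H_0$ and $H_2$. So the truncation of $A_\chi$ to degrees $0,1,2$ is $L\otimes\Q$, which does not split in $\Der(\Q W)$ as $\kappa\neq0$. This contradiction shows that no equivalence \eqref{eq:untwisted} compatible with K-theory exists for this $G$.
\end{Exa}

\section{The tensor structure for compact groups}\label{sec:tensor}

Let $G$ be compact, so that $W=N/S$ is finite. We construct a second lift of $\Kb^S_*$, which is visibly multiplicative.

\begin{Rec}
The category $\KK^N$ is the homotopy category of a stable symmetric monoidal $\infty$-category, namely the localization of separable $N$-C*-algebras at the $\KK^N$-equivalences. For discrete groups see \cite{BEL21}. We recall the argument, which is the same for compact groups.

Take as fibrations the surjections with an equivariant completely positive contractive section. By excision, this defines a category of fibrant objects, with path objects $C([0,1],B)$. So the localization has finite limits, and the localization functor preserves pullbacks along fibrations \cite[\S7.5]{Ci19}. The localization is pointed, and its loop functor $C_0(\R)\otimes-$ is invertible by Bott periodicity. Hence it is stable. Its homotopy category is $\KK^N$, by the two universal properties. The minimal tensor product preserves $\KK^N$-equivalences and mapping cones, so it descends to a symmetric monoidal structure which is exact in each variable \cite[\S4.1.7]{Lu17}.
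\end{Rec}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
The algebra $C(N/S)$ is a commutative monoid in $N$-C*-algebras, on which $W$ acts by right translations. Taking mapping spectra, we get an exact, lax symmetric monoidal functor
\[
B\longmapsto\operatorname{map}_N\big(\C,C(N/S)\otimes B\big)\otimes\Q
\]
to rational spectra with $W$-action. Its homotopy groups are $K^S_*(B)\otimes\Q$, with the usual products and the conjugation action. Invert $e$ and call the result $F'(B)$. It is a module over the commutative algebra $\mathcal E=F'(\C)$, and $\pi_*\mathcal E=R[\beta^{\pm1}]$ with $\beta$ fixed by $W$.

We claim that $\mathcal E\simeq R[\beta^{\pm1}]$ as commutative algebras with $W$-action. Let $\mathcal M$ be the space of commutative algebra maps $R\to\tau_{\ge0}\mathcal E$ inducing the identity on $\pi_0$. The ring $R$ is smooth over $\Q$, so its cotangent complex is a projective module in degree zero. The Postnikov tower of $\tau_{\ge0}\mathcal E$ consists of square-zero extensions \cite[\S7.4.1]{Lu17}. It follows that $\mathcal M$ is nonempty and connected, with $\pi_n\mathcal M=\operatorname{Der}_\Q(R,\pi_n\mathcal E)$ for $n\ge1$. So $\mathcal M$ is simply connected and rational. The obstruction groups $H^{n+1}(W;\pi_n\mathcal M)$ vanish, and $\mathcal M$ has a homotopy fixed point. This is an equivariant algebra map $R\to\mathcal E$.

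The invariant class $\beta$ lifts to $\pi_2(\mathcal E^{hW})$. It thus defines an equivariant map to $\mathcal E$ from the free commutative algebra $\Q[\beta]$. The two maps together induce an equivalence $R[\beta^{\pm1}]\to\mathcal E$, as claimed.

Hence $F'$ is an exact, lax symmetric monoidal functor $\KK^G_\Q\to\Der^{\Z/2}(\Lambda)$, for the derived tensor product over $R$ with diagonal action. It preserves the unit. For $A=P_{C'}$, the module $\Kb^S_*(A)$ is projective and even. So on homology the structure map $F'A\otimes^{\mathrm L}_RF'B\to F'(A\otimes B)$ is the K\"unneth map, which is invertible by Lemma~\ref{Lem:abelian}(b). By d\'evissage, the structure map is invertible for all $A\in\Cell(G)_\Q$. Now apply Proposition~\ref{Prop:recognition} to the functors $F'_C$, and conclude as in the proof of Theorem~\ref{Thm:B}.
\end{proof}

\section{Application to the Baum--Connes assembly map}\label{sec:BC}

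Crossed products in this section are maximal. We use three standard properties of $K^{\mathrm{top}}_*(G;-)$, for which see \cite{CEO04,MN06}. It is a homological functor on $\KK^G$ which preserves countable coproducts. The assembly map identifies it with $K_*(-\rtimes G)$ on the localizing subcategory generated by algebras induced from compact subgroups, and so on $\Cell(G)$. It vanishes on every $B$ such that $K_*^H(B)=0$ for all compact $H\le G$.

\begin{proof}[Proof of Theorem~\ref{Thm:D}]
Fix $C$. Put $X=G/S$ and $Y=C_0((\mathfrak g/\mathfrak s)^*)$, and let
\[
\Theta_C(B)=H_*\big(W;F(B\otimes Y)\big).
\]
This is a homological functor on $\KK^G$ which preserves countable coproducts. By Lemma~\ref{Lem:abelian}(a), it vanishes whenever $\Kb^S_*(B)=0$.

\emph{The comparison map.} The Lie group $N/S$ acts on $X$ from the right, commuting with $G$. We have $\Ind_S^G(B\otimes Y)\cong B\otimes C_0(T^*X)$ and $C_0(G)\rtimes G\cong\cK(L^2G)$. Together these give an $N/S$-equivariant isomorphism
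\begin{equation}\label{eq:Green}
D(B\otimes Y)\cong\big((B\otimes C_0(T^*X))\rtimes G\big)\otimes\cK(L^2[0,1]),
\end{equation}
where on the right $N/S$ acts only through $T^*X$. Let $\mathcal T$ be the C*-algebra of the tangent groupoid of $X$ \cite[\S II.5]{Co94}, formed with half-densities. The analytic index is the zigzag
\[
C_0(T^*X)\longleftarrow\mathcal T\longrightarrow\cK(L^2X)\longrightarrow\cK(L^2X\oplus\C)\longleftarrow\C .
\]
It involves no choices, so it is $G\times N/S$-equivariant. The first arrow is a surjection of nuclear algebras with equivariantly contractible kernel, and the last is a Morita equivalence. Both are therefore inverted by $\mathbf K((B\otimes-)\rtimes G)$.

We obtain an equivariant map from the spectrum of \eqref{eq:Green} to $\mathbf K(B\rtimes G)$, on which $N/S$ acts trivially. Rationalize, restrict to the summand $F(B\otimes Y)$, and pass to homotopy orbits for $N/S\simeq W$. Summing over $\Cl(C)$ gives a morphism of homological functors
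\[
\theta\colon\Theta(B):=\bigoplus_{\Cl(C)}\Theta_C(B)\longrightarrow K_*(B\rtimes G)\otimes\Q .
\]

\emph{Cell algebras.} We show that $\theta$ is bijective on $\Cell(G)_\Q$. It suffices to treat $B=P_C$, for which only the summand $\Theta_C$ can be nonzero. By Lemma~\ref{Lem:Mackey}, the homology of $F(P\otimes Y)$ is induced from the finite group $W_0$. It is thus projective over $\Q W$, and $\Theta_C(P)$ is the group of coinvariants $\Kb^S_*(P'\otimes Y)_{W_0}$.

Write $P'=\Ind_K^UA$ with $A=I^\vee\otimes C_0(V^7)$, and note that $A=eA$. Green's imprimitivity theorem, which is natural in the coefficients, identifies $\theta$ with the map
\[
K^K_*\big(A\otimes C_0(T^*(U/S))\big)_{W_0}\longrightarrow K^K_*(A)
\]
given by the analytic index of the open submanifold $U/S\subseteq X$. By Recollection~\ref{Rec:Lie}, $U/S\cong V\times K/S$ as a $K\times W_0$-manifold. The index is multiplicative, and for $V$ it is the inverse of the Bott isomorphism. So we may replace $U/S$ by $K/S$. For this closed manifold, the index is dual to the unit map $\unit\to C(K/S)$ under Poincar\'e duality, which is $K\times W_0$-equivariant.

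It therefore remains to see that the map $e\unit\to I^{W_0}$ is invertible in $\KK^K_\Q$, where $I^{W_0}$ is the summand of $I$ fixed by right translations. Both objects lie in $\Cell(K)_\Q$, and they restrict to zero on the Cartan subgroups of $K$ which do not map onto $C$. By Proposition~\ref{Prop:detect} for $K$, we may test with $\Kb^S_*$. The proof of Proposition~\ref{Prop:lattice} shows that $\Kb^S_*(I)$ is even, and that restriction to fixed points embeds it in the ring of functions $W_0\to R$. Its invariants under right translation are thus the constant functions, as required.

\emph{General coefficients.} For arbitrary $B$, let $B'\to B_\Q$ be a cellular approximation with respect to the objects $P_C$. It is functorial in $B$, being the counit for a right adjoint to the inclusion of $\Cell(G)_\Q$ in $\KK^G_\Q$. Its cone is annihilated by all $\Kb^{S_C}_*$, hence by $\Theta$. By Proposition~\ref{Prop:detect}, the cone is also annihilated by $K^{\mathrm{top}}_*(G;-)$. Therefore
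\[
\Theta(B)\cong\Theta(B')\xrightarrow[\sim]{\ \theta\ }K_*(B'\rtimes G)\cong K^{\mathrm{top}}_*(G;B')\cong K^{\mathrm{top}}_*(G;B)\otimes\Q .\qedhere
\]
\end{proof}

\end{document}
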